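\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\w{\mathcal{W}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\R{\mathcal{R}}
\def\eps{\varepsilon}

\begin{document}

\title[Global multiplicity with a variable operator]{Global multiplicity for a concave-convex problem with a variable operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $-\Delta u\,\chi_{D_1}-\Delta_p u\,\chi_{D_2}=\lambda u^q$, with $1<q<p-1$, in a domain made of two Lipschitz pieces $D_1$ and $D_2$. Molino and Rossi found a threshold $\lambda^*$ for the existence of positive solutions, and a second solution for almost every $\lambda<\lambda^*$ when $p<2^*=2N/(N-2)$ and $D_2$ does not touch the boundary. We prove that there is a second solution for \emph{every} $0<\lambda<\lambda^*$ under the only assumption $q+1\le 2^*$. The critical exponent is included, and nothing is required of the size of $p$ or the position of $D_2$. In particular, we settle their question on the boundedness of Palais-Smale sequences. The range of $q$ is optimal: if $q+1>2^*$ and $D_1$ is a ball surrounded by a shell $D_2$, there is only one bounded positive solution for small $\lambda$. We also show that a solution exists at $\lambda=\lambda^*$, for all exponents.
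\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^N$ be a bounded Lipschitz domain, divided into two Lipschitz subdomains,
\[
\overline\Omega=\overline{D_1}\cup\overline{D_2},\qquad D_1\cap D_2=\emptyset ,
\]
and let $\Gamma=\partial D_1\cap\Omega$ be the interface, with unit normal $\nu$. The interface is allowed to reach $\partial\Omega$. We are interested in positive solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=\lambda u^q, & \mbox{ in } D_1,\\[4pt]
-\Delta_p u=\lambda u^q, & \mbox{ in } D_2,\\[4pt]
\displaystyle \frac{\partial u|_{D_1}}{\partial\nu}=|\nabla u|^{p-2}\frac{\partial u|_{D_2}}{\partial \nu},\qquad u|_{D_1}=u|_{D_2},\quad & \mbox{ on }\Gamma,\\[8pt]
u=0, & \mbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
where, throughout the paper,
\[
\lambda>0,\qquad 2<q+1<p .
\]
This is the equation $-\Delta_{p(x)}u=\lambda u^q$ for the exponent $p(x)$ that equals $2$ in $D_1$ and $p$ in $D_2$. The same power is superlinear for the operator in $D_1$ and sublinear for the operator in $D_2$. Solutions are sought in the space
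\[
\w=\Big\{v\in W^{1,2}_0(\Omega):\int_{D_2}|\nabla v|^p<\infty\Big\},\qquad
[v]=\|\nabla v\|_{L^2(D_1)}+\|\nabla v\|_{L^p(D_2)},
\]
and the associated energy is
\[
G_\lambda(u)=\int_{D_1}\frac{|\nabla u|^2}{2}+\int_{D_2}\frac{|\nabla u|^p}{p}-\lambda\int_\Omega\frac{u_+^{q+1}}{q+1}.
\]
As usual, $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=1,2$.

The model result for concave-convex problems is due to Ambrosetti, Brezis and Cerami \cite{ABC}. For the Laplacian with a sum of two powers, they obtained two positive solutions below a threshold (up to and including critical growth), one at the threshold, and none above it. We refer to \cite{GAPM} for the $p$-Laplacian and to \cite{GMRS} for a reaction $\lambda u^{q(x)}$. Problem \eqref{P} was introduced by Molino and Rossi \cite{MR}, where its connection with models of organic semiconductors is also explained. For a smooth interface, they proved that there is a minimal solution for $0<\lambda<\lambda^*$ and no solution for $\lambda>\lambda^*$. Assuming in addition
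\begin{equation}\label{MRhyp}
p<2^*\qquad\mbox{and}\qquad D_2\subset\subset\Omega,
\end{equation}
they found a second solution for almost every $\lambda\in(0,\lambda^*)$. The exceptional set comes from the use of Jeanjean's method \cite{J}: the Ambrosetti-Rabinowitz condition fails, and the boundedness of Palais-Smale sequences is left in \cite{MR} as an open question. Related transmission eigenvalue problems are studied in the recent paper \cite{BT}, where existence for every value of the parameter is obtained when the reaction is superlinear for both operators or sublinear for both. We are not aware of any improvement of \cite{MR} in the intermediate range considered here.

Our first result completes the description of the admissible values of $\lambda$.

\begin{theorem}\label{T1}
There exists $\lambda^*\in(0,\infty)$ such that:
\begin{enumerate}
\item For $0<\lambda\le\lambda^*$ problem \eqref{P} has a minimal positive solution $w_\lambda\in\w$, which is nondecreasing in $\lambda$.
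\item For $\lambda>\lambda^*$ there is no positive solution.
\end{enumerate}
\end{theorem}

What is new here is the endpoint $\lambda=\lambda^*$, which needs no subcriticality assumption. The rest is \cite[Theorem 1.1]{MR}; we include a short proof that is valid for Lipschitz interfaces. Our main result is the following.

\begin{theorem}\label{T2}
Assume $q+1\le2^*$. Then, for every $0<\lambda<\lambda^*$, problem \eqref{P} has a second positive solution $v_\lambda\ge w_\lambda$, $v_\lambda\neq w_\lambda$. All positive solutions are bounded.
\end{theorem}

Thus ``almost every'' becomes ``every'', both assumptions in \eqref{MRhyp} are removed, and the critical exponent is reached in every dimension $N\geq 3$. The proof rests on two estimates.

The first one bounds Palais-Smale sequences (Proposition \ref{apriori}). Besides testing the equation with $u$, we test it with a $W^{1,p}$ extension of $u|_{D_2}$ to the whole of $\Omega$. This shows that the energy stored in $D_2$ is of lower order than the total energy, so that for large functions the problem behaves like a superlinear one.

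The second one gives the mountain pass geometry (Proposition \ref{barrier}). In \cite{MR} this is done by comparing local minimizers in two topologies, which is where \eqref{MRhyp} enters. We show instead that the energy increases when one moves slightly above a solution for a larger value of $\lambda$. The idea of splitting a function along a strict supersolution is due to Alama \cite{Al}. In our case the operator degenerates in $D_2$ and the supersolution may vanish there at the boundary. We control this part with a Picone inequality of the type in \cite{DS,BF}. That inequality is false for the Laplacian with our exponent $q$, so we confine it to $D_2$ by a logarithmic cut-off that depends on the perturbation. No regularity across $\Gamma$ and no strong comparison principle are needed. In the critical case we combine these estimates with the method of \cite{BN,ABC}.

The restriction on $q$ in Theorem \ref{T2} cannot be relaxed. Above the critical exponent the answer depends on the position of the two phases.

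\begin{theorem}\label{T3}
Assume $q+1>2^*$, and let $\Omega=B_{R_2}$ and $0<R_1<R_2$.
\begin{enumerate}
\item If $D_1=B_{R_1}$ and $D_2=B_{R_2}\setminus\overline{B_{R_1}}$, then $w_\lambda$ is the only bounded positive solution of \eqref{P} for all sufficiently small $\lambda>0$.
\item If $D_2=B_{R_1}$ and $D_1=B_{R_2}\setminus\overline{B_{R_1}}$, then there are at least two bounded positive solutions for every $0<\lambda<\lambda^*$.
\end{enumerate}
\end{theorem}

Hence, given $N$, $p$ and $q$, there are two bounded positive solutions for every configuration and every $\lambda\in(0,\lambda^*)$ \emph{if and only if} $q+1\le2^*$. In part (1) the competing solutions are not assumed to be radial. We make no claim about unbounded ones. The proof applies the Pohozaev identity to the difference of two solutions, as Schaaf \cite{Sch} did for semilinear equations, after removing the trace of this difference on $\Gamma$.

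\medskip

The paper is organized as follows. Section \ref{S2} contains the functional setting and a lower bound for supersolutions. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively. The $L^\infty$ bounds, which follow classical lines, are in the Appendix.

\section{Preliminaries}\label{S2}

Functions in $\w$ are extended by zero outside $\Omega$. The space $\w$ is reflexive, it embeds continuously in $W^{1,2}_0(\Omega)$ and, by restriction, in $W^{1,p}(D_2)$, and the map $u\mapsto u_+$ is continuous on it. We write
\[
\langle\A u,\varphi\rangle=\int_\Omega|\nabla u|^{p(x)-2}\nabla u\cdot\nabla\varphi,\qquad \E(u)=\int_\Omega|\nabla u|^{p(x)},
\]
and, for $\xi,\zeta\in\RR^N$,
\[
\R(\xi,\zeta)=\frac{|\xi+\zeta|^{p(x)}-|\xi|^{p(x)}}{p(x)}-|\xi|^{p(x)-2}\xi\cdot\zeta .
\]
Since $p(x)\ge2$, we have the well-known inequalities
\begin{equation}\label{mono}
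\big(|\xi+\zeta|^{p(x)-2}(\xi+\zeta)-|\xi|^{p(x)-2}\xi\big)\cdot\zeta\ge c|\zeta|^{p(x)},\qquad \R(\xi,\zeta)\ge c|\zeta|^{p(x)} .
\end{equation}
The operator $\A:\w\to\w'$ is continuous, and it is bijective by minimization of a strictly convex functional. Testing with $(u-v)_+$ gives the comparison principle: $\A u\le\A v$ implies $u\le v$. The letters $c,C$ denote positive constants that may change from line to line, and we fix the notation
\[
\gamma=\frac1{p-1-q},\qquad \beta=p\gamma>1,\qquad \rho(x)=\operatorname{dist}(x,\partial D_2).
\]

\begin{lemma}\label{ext}
There is a linear map $E:\w\to W^{1,p}_0(\Omega)$ such that $Eu=u$ in $D_2$ and $\|Eu\|_{W^{1,p}(\Omega)}\le C\|u\|_{W^{1,p}(D_2)}$. Moreover:
\begin{enumerate}
\item[(i)] For each $u\in\w$ there is $\phi\in W^{1,p}_0(\Omega)$ with $\nabla\phi=\nabla u$ in $D_2$ and $\|\phi\|_{W^{1,p}(\Omega)}\le C\|\nabla u\|_{L^p(D_2)}$.
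\item[(ii)] $C_c^\infty(\Omega)$ is dense in $\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $O=\RR^N\setminus\overline{D_1}$ has compact Lipschitz boundary, so there is a bounded linear extension operator from $W^{1,p}(O)$ to $W^{1,p}(\RR^N)$, see \cite[Chapter VI]{St}. If $u\in\w$, then $u\in W^{1,p}(O)$ with norm $\|u\|_{W^{1,p}(D_2)}$. Let $Eu$ be the extension of $u|_O$. It vanishes a.e. outside the Lipschitz domain $\Omega$, hence it belongs to $W^{1,p}_0(\Omega)$.

(i) By the bound on $E$, the space $Y=\{u|_{D_2}:u\in\w\}$ is closed in $W^{1,p}(D_2)$, and $E$ can be regarded as defined on $Y$. If $1\in Y$, take $\phi=E(u-\bar u)$, with $\bar u$ the mean of $u$ in $D_2$, and use the Poincar\'e-Wirtinger inequality. If $1\notin Y$, the usual compactness argument gives $\|y\|_{L^p(D_2)}\le C\|\nabla y\|_{L^p(D_2)}$ on $Y$, and we take $\phi=Eu$.

(ii) The function $u-Eu\in W^{1,2}(\RR^N)$ vanishes a.e. outside $D_1$. Therefore $u\in W^{1,p}_0(\Omega)+W^{1,2}_0(D_1)$, and both summands can be approximated.
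\end{proof}

\begin{definition}
A positive solution (respectively, positive supersolution) of \eqref{P} is a function $0\le u\in\w$, $u\not\equiv0$, such that
\begin{equation}\label{weak}
\langle\A u,\varphi\rangle=(\ge)\ \lambda\int_\Omega u^q\varphi\qquad\mbox{for all }0\le\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{definition}

By Lemma \ref{ext}, each $0\le\varphi\in\w$ is a limit of nonnegative test functions. Fatou's lemma then shows that a supersolution satisfies $\lambda\int_\Omega u^q|\varphi|\le\langle\A u,|\varphi|\rangle\le C[\varphi]$ for all $\varphi\in\w$. Thus $u^q\in\w'$, $u\in L^{q+1}(\Omega)$, and \eqref{weak} holds for all $0\le\varphi\in\w$, whatever the value of $q$.

Since $q<p-1$, minimization gives a bounded, continuous, positive solution $y\in W^{1,p}_0(B_1)$ of $-\Delta_py=y^q$ in the unit ball. For a ball $B=B_r(x_0)\subset\subset D_2$ we put
\[
y_B(x)=\lambda^\gamma r^\beta\,y\big((x-x_0)/r\big),
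\]
extended by zero. It solves $-\Delta_py_B=\lambda y_B^q$ in $B$, and
\begin{equation}\label{neg}
G_\lambda(y_B)=\Big(\frac1p-\frac1{q+1}\Big)\int_B|\nabla y_B|^p<0 .
\end{equation}

\begin{lemma}\label{lower}
A positive supersolution $U$ is bounded below by a positive constant on each compact subset of $D_1\cup D_2$. Moreover, $U\ge y_B$ for every ball $B\subset\subset D_2$, and
\begin{equation}\label{rho}
U\ge c_0\lambda^\gamma\rho^\beta\quad\mbox{in }D_2,\qquad c_0=c_0(N,p,q)>0.
\end{equation}
\end{lemma}

\begin{proof}
By the weak Harnack inequality \cite{Tr}, in each $D_i$ either $U\equiv0$ or $U$ is locally bounded away from zero. If $U\equiv0$ in $D_2$, then $\A U=-\Delta U$ and $U$ is superharmonic in all of $\Omega$. If $U\equiv0$ in $D_1$, then $U\in W^{1,p}(\Omega)$ is $p$-superharmonic in all of $\Omega$. In both cases $U\equiv0$, which is excluded.

Hence $t=\max\{s\in[0,1]:sy_B\le U\}$ is positive. In $B$ we have
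\[
-\Delta_pU\ge\lambda t^qy_B^q=-\Delta_p\big(t^{q/(p-1)}y_B\big),
\]
so $U\ge t^{q/(p-1)}y_B$ by comparison. Thus $t^{q/(p-1)}\le t$, which forces $t=1$. Taking $r=\rho(x_0)/2$ we obtain \eqref{rho}.
\end{proof}

\section{Existence and Non-Existence of Solutions}\label{S3}

We begin with the two constructions of a solution below a supersolution that we will use.

\begin{lemma}\label{minimal}
If \eqref{P} has a positive supersolution, then it has a positive solution $w_\lambda$ that lies below every positive supersolution.
\end{lemma}

\begin{proof}
Fix $B\subset\subset D_2$ and define $u_0=y_B$, $\A u_n=\lambda u_{n-1}^q$. Then $u_1\ge0$, and $u_1\ge y_B$ by comparison in $B$. If $U$ is any positive supersolution, Lemma \ref{lower} and induction show that the sequence is well defined and that $u_{n-1}\le u_n\le U$. So it converges in $L^{q+1}(\Omega)$. By \eqref{mono},
\[
c\,\E(u_n-u_m)\le\lambda\int_\Omega(u_{n-1}^q-u_{m-1}^q)(u_n-u_m)\to0\qquad\mbox{as }n,m\to\infty.
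\]
Hence it converges in $\w$ to a solution $w_\lambda$, with $y_B\le w_\lambda\le U$.
\end{proof}

\begin{lemma}\label{interval}
Let $U$ be a positive supersolution. Then $G_\lambda$ attains its minimum on $\{u\in\w:0\le u\le U\}$, this minimum is negative, and every minimizer is a positive solution. In particular, $G_\lambda(w_\lambda)<0$.
\end{lemma}

\begin{proof}
Since $U\in L^{q+1}(\Omega)$, a minimizer $u$ exists by the direct method and dominated convergence. The minimum is negative by \eqref{neg} and Lemma \ref{lower}. Let $z$ solve $\A z=\lambda u^q$. By comparison $0\le z\le U$, and then minimality gives
\[
0\le\langle\A u-\lambda u^q,z-u\rangle=-\langle\A u-\A z,u-z\rangle .
\]
Hence $z=u$. Finally, for $U=w_\lambda$ the minimizer must be $w_\lambda$ itself.
\end{proof}

The next estimate replaces the Ambrosetti-Rabinowitz condition.

\begin{proposition}\label{apriori}
Let $0<\lambda\le K$, and let $u\in\w\cap L^{q+1}(\Omega)$ satisfy
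\[
G_\lambda(u)\le K(1+[u]),\qquad \Big|\langle\A u,\varphi\rangle-\lambda\int_\Omega u_+^q\varphi\Big|\le K[\varphi]
\]
for $\varphi=u$ and for all $\varphi\in W^{1,p}_0(\Omega)$. Then $[u]\le C$, where $C$ depends only on $K,p,q$ and the domains.
\end{proposition}

\begin{proof}
Put $a=\int_{D_1}|\nabla u|^2$, $b=\int_{D_2}|\nabla u|^p$ and $M=1+a+b$, so that $[u]\le2M^{1/2}$. Taking $\varphi=u$ we get $\lambda\int_\Omega u_+^{q+1}\le CM$ and, combining with the bound on $G_\lambda(u)$,
\begin{equation}\label{ab}
\Big(\frac12-\frac1{q+1}\Big)a\le\Big(\frac1{q+1}-\frac1p\Big)b+CM^{1/2}.
\end{equation}
Now take as $\varphi$ the function $\phi$ of Lemma \ref{ext}(i). Since $2<q+1<p$, both $[\phi]$ and $\|\phi\|_{L^{q+1}(\Omega)}$ are at most $Cb^{1/p}$. Therefore
\[
b\le\int_{D_1}|\nabla u||\nabla\phi|+\lambda\int_\Omega u_+^q|\phi|+K[\phi]\le C\big(M^{1/2}+M^{\frac q{q+1}}+1\big)b^{1/p}.
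\]
It follows that $b\le CM^\theta$ with $\theta=\frac{qp}{(q+1)(p-1)}$, and $\theta<1$ precisely because $q+1<p$. By \eqref{ab}, $M\le C(M^\theta+M^{1/2})$, so $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $e\ge0$ solve $\A e=1$. It is bounded by Lemma \ref{Linfty}, so it is a supersolution for $\lambda\le\lambda_0:=\|e\|_\infty^{-q}$. Hence
\begin{equation}\label{small}
w_\lambda\mbox{ exists and }w_\lambda\le e\qquad\mbox{for }0<\lambda\le\lambda_0 .
\end{equation}
Let $\lambda^*$ be the supremum of the values of $\lambda$ for which there is a positive solution. A solution for one value is a supersolution for all smaller values. By Lemma \ref{minimal}, $w_\lambda$ exists for $0<\lambda<\lambda^*$ and is nondecreasing in $\lambda$.

Fix a ball $B\subset\subset D_1$ and $m>0$ such that $w_{\lambda_0}\ge m$ in $B$. A positive solution $u$ with $\lambda\ge\lambda_0$ satisfies $-\Delta u\ge\lambda m^{q-1}u$ in $B$. Testing with the first Dirichlet eigenfunction of $B$ we get $\lambda m^{q-1}\le\lambda_1(B)$. Thus $\lambda^*<\infty$.

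Finally, let $\lambda_n\uparrow\lambda^*$ and $u_n=w_{\lambda_n}$. By Lemma \ref{interval} and Proposition \ref{apriori}, $\lambda_n\int_\Omega u_n^{q+1}=\E(u_n)\le C$. The sequence is monotone, so it converges in $L^{q+1}(\Omega)$. As in Lemma \ref{minimal}, it converges in $\w$, and the limit is a positive solution for $\lambda=\lambda^*$. Lemma \ref{minimal} then provides the minimal one.
\end{proof}

\section{Multiplicity of solutions}\label{S4}

Our first goal is to show that a solution for a larger parameter acts as a barrier for the energy. We measure perturbations by
\[
\N(v)=\|v\|_{W^{1,2}(D_1)}^2+\|v\|_{W^{1,p}(D_2)}^p .
\]
They need not vanish on $\Gamma$, and so we use the following substitute for Hardy's inequality.

\begin{lemma}\label{hardy}
There are $C,\sigma>0$ such that for each $0\le v\in\w$ there is a partition $D_2=Z_1\cup Z_2$ with
\[
\int_{Z_1}\Big(\frac v\rho\Big)^p\le C\N(v),\qquad\int_{Z_2}v^{q+1}\le C\N(v)^{1+\sigma}.
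\]
Consequently, for every $K>0$,
\begin{align}
\int_{D_2\cap\{v>K\rho^\beta\}}v^{q+1}&\le CK^{-1/\gamma}\N(v)+C\N(v)^{1+\sigma},\label{H1}\\
\int_{D_2\cap\{v<K\rho^\beta\}}\Big(\frac v\rho\Big)^p&\le C\N(v)+CK^{1/\gamma}\N(v)^{1+\sigma}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Cover the points of $D_2$ close to $\partial D_2$ by finitely many sets $Q_j\subset D_2$ which, in suitable coordinates, have the form
\[
Q_j=\{(x',x_N):|x'|<r_j,\ 0<x_N-\omega_j(x')<h_j\}.
\]
Here $\omega_j$ is Lipschitz, its graph lies on $\partial D_2$, and $x_N-\omega_j(x')\le C\rho(x)$ in $Q_j$. For $x\in Q_j$ let $\phi_j(x)$ be the trace of $v$ at $(x',\omega_j(x'))$, and let $\phi_j=0$ outside $Q_j$. Set $\phi=\sum_j\phi_j$, $Z_1=D_2\cap\{v>2\phi\}$ and $Z_2=D_2\setminus Z_1$.

In $Z_1\cap Q_j$ we have $v\le2(v-\phi_j)\le2\int_{\omega_j(x')}^{x_N}|\partial_Nv|$, and outside $\bigcup_jQ_j$ we have $\rho\ge c$. The one-dimensional Hardy inequality gives the estimate on $Z_1$.

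The trace of $v\in W^{1,2}(\RR^N)$ on $\partial D_2$ can be taken from $\RR^N\setminus\overline{D_2}$, where $v$ vanishes a.e. outside $D_1$. Hence
\[
\int_{Z_2}v^2\le4\int_{D_2}\phi^2\le C\int_{\partial D_2}v^2\le C\|v\|^2_{W^{1,2}(D_1)}\le C\N(v).
\]
Choose $s>p$ with $W^{1,p}(D_2)\subset L^s(D_2)$, and write $q+1=2(1-\theta)+s\theta$, $0<\theta<1$. H\"older's inequality gives the estimate on $Z_2$ with $\sigma=\theta(s/p-1)$.

Finally, $(v/\rho)^p=v^{q+1}(v/\rho^\beta)^{1/\gamma}$. Using this identity on $Z_1$ we get \eqref{H1}, and using it on $Z_2$ we get \eqref{H2}.
\end{proof}

\begin{proposition}\label{barrier}
Let $0<\lambda<\mu$, and let $U$ be a positive solution of \eqref{P} with parameter $\mu$. There are $c,C,r>0$ such that
\[
G_\lambda(U+v)-G_\lambda(U)\ge c\,\N(v)-C\int_{D_1}v^{q+1}
\]
for all $0\le v\in\w\cap L^{q+1}(\Omega)$ with $[v]\le r$.
\end{proposition}

\begin{proof}
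\emph{Step 1: reduction to an estimate in $D_2$.} Put $t=v/U$, $\kappa=\frac{\mu-\lambda}{2\lambda}$ and
\[
g_0(s)=\frac{(1+s)^{q+1}-1}{q+1}-s,\qquad g(s)=\big(g_0(s)-\kappa s\big)_+,\qquad s\ge0 .
\]
The function $g$ is convex. There is $\delta>0$ such that $g=0$ on $[0,\delta]$ and $g>0$ on $(\delta,\infty)$, and $g(s)\le Cs^{q+1}$. Using the equation for $U$,
\begin{equation}\label{expand}
G_\lambda(U+v)-G_\lambda(U)\ge\int_\Omega\R(\nabla U,\nabla v)+\lambda\kappa\int_\Omega U^qv-\lambda\int_\Omega U^{q+1}g(t).
\end{equation}
Since $U$ is bounded below on a ball in each $D_i$, Poincar\'e's inequality yields
\begin{equation}\label{Nbound}
\N(v)\le C\Big(\E(v)+\int_\Omega U^qv\Big)\qquad\mbox{if }[v]\le1 .
\end{equation}
We claim that for every $\eps>0$ there is $r>0$ such that $[v]\le r$ implies
\begin{equation}\label{claim}
\mu\int_{D_2}U^{q+1}g(t)\le\int_{D_2}\R(\nabla U,\nabla v)+\eps\N(v).
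\end{equation}
Granting this, and using $U^{q+1}g(t)\le Cv^{q+1}$ in $D_1$, the right-hand side of \eqref{expand} is at least
\[
\Big(1-\frac\lambda\mu\Big)\int_\Omega\R(\nabla U,\nabla v)+\lambda\kappa\int_\Omega U^qv-\eps\N(v)-C\int_{D_1}v^{q+1}.
\]
For $\eps$ small, the proposition follows from \eqref{mono} and \eqref{Nbound}.

\emph{Step 2: a Picone inequality.} For $T>\delta$, let $g_T$ be equal to $g$ on $[0,T]$ and to the tangent line of $g$ at $T$ on $[T,\infty)$. The function $\Psi=Ug_T(v/U)$ belongs to $W^{1,p}(D_2)$ and satisfies $0\le\Psi\le C_Tv$. We show that
\begin{equation}\label{picone}
|\nabla U|^{p-2}\nabla U\cdot\nabla\Psi\le\R(\nabla U,\nabla v)\qquad\mbox{a.e. in }D_2 .
\end{equation}
This is clear on $\{t\le\delta\}$, where $\nabla\Psi=0$ a.e. On $\{t>\delta\}$ write $\xi=\nabla U$, $\zeta=\nabla v$, $s=\min\{t,T\}$ and $\tau=1+s$. Then
\[
\nabla\Psi=(a-\kappa)\zeta-b\,\xi,\qquad a=\tau^q-1>\kappa,\qquad b=sg_0'(s)-g_0(s)\ge0 .
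\]
If $\xi\cdot\zeta\le0$, the left-hand side of \eqref{picone} is nonpositive. Otherwise it is at most $|\xi|^{p-2}\xi\cdot(a\zeta-b\xi)$. Since $\tau^q+b=\frac{q\tau^{q+1}+1}{q+1}$, it suffices to check that
\[
\tau^q|\xi|^{p-2}\xi\cdot(\xi+\zeta)\le\frac{|\xi+\zeta|^p}p+\Big(\frac{q\tau^{q+1}+1}{q+1}-\frac1p\Big)|\xi|^p .
\]
This follows from Young's inequality and from
\[
\frac{\tau^{qp'}}{p'}\le\frac{q\tau^{q+1}+1}{q+1}-\frac1p,\qquad\tau\ge1,\quad p'=\frac p{p-1}.
\]
The last inequality is an equality at $\tau=1$, and the derivatives are ordered because $qp'<q+1$.

\emph{Step 3: the cut-off.} Let $K,L\ge1$. By \eqref{rho} we can choose $T>\delta$, depending on $K$ but not on $L$ or $v$, such that $t\le T$ on $D_2\cap\{v\le K\rho^\beta\}$. Define
\[
\chi=\chi_0\Big(\frac v{\rho^\beta}\Big),\qquad
\chi_0(s)=\left\{\begin{array}{ll}1,& s\le K,\\[2pt] 1-\frac1L\log\frac sK,& K<s<Ke^L,\\[2pt] 0,& s\ge Ke^L.\end{array}\right.
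\]
The function $\Psi|\nabla\chi|$ vanishes a.e. outside $F=D_2\cap\{\delta U<v<Ke^L\rho^\beta\}$, and
\[
\Psi|\nabla\chi|\le\frac{C_K}L\Big(|\nabla v|+\frac v\rho\Big)\qquad\mbox{in }F .
\]
Thus $\chi\Psi\in W^{1,p}(D_2)$. As $0\le\chi\Psi\le C_{K,L}\,\rho^\beta$ with $\beta>1$, in fact $\chi\Psi\in W^{1,p}_0(D_2)$. We use it as a test function for $U$. Since $\chi\Psi=Ug(t)$ where $v\le K\rho^\beta$, and $\R\ge0$, from \eqref{picone} we obtain
\begin{equation}\label{tested}
\mu\int_{D_2\cap\{v\le K\rho^\beta\}}U^{q+1}g(t)\le\int_{D_2}\R(\nabla U,\nabla v)+\frac{C_K}L\int_F\Big(|\nabla U|^p+|\nabla v|^p+\frac{v^p}{\rho^p}\Big).
\end{equation}
To bound the term with $\nabla U$, we test the equation for $U$ with $(v-\delta U)_+\in\w$. This gives
\[
\delta\int_{\{v>\delta U\}}|\nabla U|^{p(x)}\le\int_{\{v>\delta U\}}|\nabla U|^{p(x)-1}|\nabla v| ,
\]
so $\int_F|\nabla U|^p\le C\E(v)\le C\N(v)$ by Young's inequality. The term with $v/\rho$ is bounded by \eqref{H2}, with $Ke^L$ in place of $K$. On $\{v>K\rho^\beta\}$ we use $U^{q+1}g(t)\le Cv^{q+1}$ and \eqref{H1}. Adding up,
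\[
\mu\int_{D_2}U^{q+1}g(t)\le\int_{D_2}\R(\nabla U,\nabla v)+\Big(CK^{-1/\gamma}+\frac{C_K}L+C_{K,L}\,\N(v)^\sigma\Big)\N(v).
\]
Choosing first $K$ large, then $L$ large, and finally $r$ small, we get \eqref{claim}.
\end{proof}

For the rest of this section we assume $q+1\le2^*$ and fix $0<\lambda<\mu<\lambda^*$. Let $U=w_\mu$, and let $u_0$ be a minimizer of $G_\lambda$ on $\{0\le u\le U\}$. By Lemmas \ref{interval} and \ref{Linfty}, $u_0$ is a bounded positive solution of \eqref{P}. We look for a solution above $u_0$ by means of the functional $J\in C^1(\w)$,
\[
J(v)=\int_\Omega\R(\nabla u_0,\nabla v)-\lambda\int_\Omega P(x,v_+),\qquad P(x,s)=\int_0^s\big((u_0+\tau)^q-u_0^q\big)\,d\tau .
\]
We have $J(v)\ge J(v_+)=G_\lambda(u_0+v_+)-G_\lambda(u_0)$ and
\begin{equation}\label{Jprime}
\langle J'(v),\varphi\rangle=\langle\A(u_0+v),\varphi\rangle-\lambda\int_\Omega(u_0+v_+)^q\varphi .
\end{equation}
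If $J'(v)=0$, then $\A(u_0+v)\ge\A u_0$. Hence $v\ge0$ and $u_0+v$ solves \eqref{P}.

\begin{lemma}\label{geometry}
Let $0\le V\in C_c^\infty(D_1)$, $V\not\equiv0$. There are a number $c_V$, with $0<c_V\le\sup_{t\ge0}J(tV)$, and a sequence $\{v_n\}\subset\w$ such that $J(v_n)\to c_V$ and $J'(v_n)\to0$ in $\w'$.
\end{lemma}

\begin{proof}
For $v\in\w$, put $u=u_0+v_+$, $z=(u-U)_+$ and $d(v)=[z]$. The function $d$ is continuous and $d(0)=0$. We have
\[
G_\lambda(u)=G_\lambda(\min\{u,U\})+G_\lambda(U+z)-G_\lambda(U),\qquad G_\lambda(\min\{u,U\})\ge G_\lambda(u_0).
\]
By Sobolev's inequality, $\int_{D_1}z^{q+1}\le C\N(z)^{(q+1)/2}$. Since $q>1$, Proposition \ref{barrier} provides $r\in(0,1)$ such that
\[
J(v)\ge G_\lambda(U+z)-G_\lambda(U)\ge c\,\N(z)\ge c\,d(v)^p\qquad\mbox{whenever }d(v)\le r .
\]
On the other hand, $P(x,s)\ge s^{q+1}/(q+1)$ and $V$ is supported in $D_1$, so $J(t_1V)<0$ for $t_1$ large. Then $d(t_1V)>r$, and every path from $0$ to $t_1V$ meets the set $\{d=r\}$, on which $J\ge cr^p$. The minimax value $c_V$ over these paths is therefore larger than the values of $J$ at the endpoints. The mountain pass theorem without the Palais-Smale condition \cite[Theorem 2.2]{BN} gives a Palais-Smale sequence at level $c_V$.
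\end{proof}

The next result answers the question raised in \cite{MR}.

\begin{proposition}\label{PS}
Every Palais-Smale sequence of $G_\lambda$ or of $J$ is bounded in $\w$. If $q+1<2^*$, it has a convergent subsequence. If $q+1=2^*$, it has a subsequence that converges weakly to a critical point and whose gradients converge strongly in $L^p(D_2)$.
\end{proposition}

\begin{proof}
For $G_\lambda$, boundedness is contained in Proposition \ref{apriori}. For $J$, note that $0\le(u_0+v_+)^q-(u_0+v)_+^q\le u_0^q$. By \eqref{Jprime} and integration along a segment,
\[
\|J'(v)-G_\lambda'(u_0+v)\|_{\w'}\le C,\qquad|J(v)-G_\lambda(u_0+v)+G_\lambda(u_0)|\le C[v].
\]
So Proposition \ref{apriori} applies to $u_n=u_0+v_n$.

In both cases we have, along a subsequence, $u_n\rightharpoonup u$ in $\w$, $u_n\to u$ a.e., and $\A u_n-f_n\to0$ in $\w'$. Here $f_n=\lambda(u_n)_+^q$ or $f_n=\lambda\max\{u_n,u_0\}^q$ is bounded in $L^{(q+1)/q}(\Omega)$. If $q+1<2^*$, then $u_n\to u$ in $L^{q+1}(\Omega)$. Hence $\langle\A u_n-\A u,u_n-u\rangle\to0$, and $u_n\to u$ in $\w$ by \eqref{mono}.

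If $q+1=2^*$, let $\phi_n=E(u_n-u)$. Then $\phi_n\rightharpoonup0$ in $W^{1,p}_0(\Omega)$, so $\phi_n\to0$ in $L^p(\Omega)$ and in $L^{q+1}(\Omega)$. Test with $\eta_\delta\phi_n$, where $\eta_\delta=(1-\operatorname{dist}(x,D_2)/\delta)_+$. We find
\begin{align*}
\limsup_n\int_{D_2}|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(u_n-u)&\le\limsup_n\int_{D_1}\eta_\delta|\nabla u_n||\nabla\phi_n|\\
&\le C\,|D_1\cap\{\eta_\delta>0\}|^{\frac12-\frac1p}.
\end{align*}
Letting $\delta\to0$ and using \eqref{mono}, we get $\nabla u_n\to\nabla u$ in $L^p(D_2)$. The operator is linear in $D_1$, and $f_n$ converges weakly to its pointwise limit. So we can pass to the limit in the equation.
\end{proof}

In the critical case we also need to estimate the level. Let $S$ be the best constant in $S\|v\|_{L^{2^*}}^2\le\|\nabla v\|_{L^2}^2$, and put $c^*=\frac1NS^{N/2}\lambda^{-(N-2)/2}$.

\begin{lemma}\label{level}
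If $q+1=2^*$, there is $0\le V\in C_c^\infty(D_1)$, $V\not\equiv0$, such that $\sup_{t\ge0}J(tV)<c^*$.
\end{lemma}

\begin{proof}
Take a ball $B\subset\subset D_1$, centered at the origin after a translation, and $m>0$ with $u_0\ge m$ in $B$. Let $0\le\eta\in C_c^\infty(B)$ be equal to $1$ near $0$, and let
\[
V_\eps(x)=\eta(x)\,\frac{(N(N-2)\eps^2)^{(N-2)/4}}{(\eps^2+|x|^2)^{(N-2)/2}} .
\]
By \cite{BN}, $\int|\nabla V_\eps|^2=S^{N/2}+O(\eps^{N-2})$ and $\int V_\eps^{2^*}=S^{N/2}+O(\eps^N)$. In $B$, for $\tau\ge m$,
\[
(u_0+\tau)^q-u_0^q\ge(m+\tau)^q-m^q\ge\tau^q+(q-1)m\tau^{q-1},
\]
and the left-hand side is at least $\tau^q$ for all $\tau\ge0$. Hence $P(x,s)\ge\frac{s^{q+1}}{q+1}+c(s^q-m^q)_+$ in $B$, and
\begin{align*}
J(tV_\eps)&\le\frac{t^2}2\int|\nabla V_\eps|^2-\frac{\lambda t^{2^*}}{2^*}\int V_\eps^{2^*}-c\int_{B_\eps}(t^qV_\eps^q-m^q)_+\\
&\le c^*+C\eps^{N-2}-c\int_{B_\eps}(t^qV_\eps^q-m^q)_+ .
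\end{align*}
Fix $t_0>0$ so small that $J(tV_\eps)\le c^*/2$ for $t\le t_0$ and all small $\eps$. Since $V_\eps\ge c\eps^{-(N-2)/2}$ in $B_\eps$, for $t\ge t_0$ the last integral is at least $c\eps^{N-(N+2)/2}=c\eps^{(N-2)/2}$. This dominates $C\eps^{N-2}$ when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Solutions are bounded by Lemma \ref{Linfty}. It suffices to find a critical point $v\ne0$ of $J$, since then $v_\lambda=u_0+v\ge u_0\ge w_\lambda$ is the required solution.

If $q+1<2^*$, Lemma \ref{geometry} and Proposition \ref{PS} give a critical point at a positive level.

If $q+1=2^*$, take $V$ as in Lemma \ref{level} and $\{v_n\}$ as in Lemma \ref{geometry}, so that $0<c_V<c^*$. By Proposition \ref{PS}, a subsequence converges weakly to a critical point $v$. Suppose that $v=0$. Then $\nabla v_n\to0$ in $L^p(D_2)$ and $v_n\to0$ in $L^s(\Omega)$ for $s<2^*$. Since $u_0$ is bounded, $|\partial_sP(x,s)-s^q|\le C(s+s^{q-1})$, and therefore
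\begin{align*}
J(v_n)&=\frac12\int_\Omega|\nabla v_n|^2-\frac\lambda{2^*}\int_\Omega(v_n)_+^{2^*}+o(1),\\
\langle J'(v_n),v_n\rangle&=\int_\Omega|\nabla v_n|^2-\lambda\int_\Omega(v_n)_+^{2^*}+o(1).
\end{align*}
Hence both $\int_\Omega|\nabla v_n|^2$ and $\lambda\int_\Omega(v_n)_+^{2^*}$ tend to $\ell=Nc_V>0$. Sobolev's inequality gives $\ell\ge S(\ell/\lambda)^{2/2^*}$, that is, $c_V\ge c^*$. This contradiction shows that $v\neq0$.
\end{proof}

\section{The supercritical case}\label{S5}

In this section $q+1>2^*$ and the domains are as in Theorem \ref{T3}. The minimal solution, being unique, is radial.

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Let $\lambda$ be small. By \eqref{small}, $w_\lambda$ is bounded. Let $\tilde u$ be any bounded positive solution, and set
\[
U=\lambda^{-\gamma}w_\lambda,\qquad u=\lambda^{-\gamma}\tilde u,\qquad v=u-U\ge0,\qquad\eps=\lambda^{(p-2)\gamma}.
\]
Both $u$ and $U$ satisfy
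\begin{equation}\label{scaled}
\frac1\eps\int_{D_1}\nabla u\cdot\nabla\varphi+\int_{D_2}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int_\Omega u^q\varphi,\qquad\varphi\in\w .
\end{equation}
All constants below are independent of $\lambda$ and $\tilde u$. Put
\[
X=\frac1\eps\int_{D_1}|\nabla v|^2+\int_{D_2}|\nabla v|^p,\qquad I=\int_\Omega\big(U^{q-1}v^2+v^{q+1}\big).
\]
Testing the difference of the two equations with $v$, we get
\begin{equation}\label{XI}
X\le CI .
\end{equation}
We will prove that $I=0$.

\emph{Step 1: the minimal solution.} Let $\Phi(r)=r^{1-N}\int_0^rs^{N-1}U^q\,ds$. Then $-U'=\eps\Phi$ in $(0,R_1)$ and $-U'=\Phi^{1/(p-1)}$ in $(R_1,R_2)$. So $U$ is decreasing, and $M=U(0)$ satisfies $M\le C\eps M^q+CM^{q/(p-1)}$. Since $\eps M^{q-1}=\lambda\|w_\lambda\|_\infty^{q-1}\to0$ by \eqref{small}, we have $M\le C$. By \eqref{rho} and monotonicity, $U\ge c$ for $r\le(R_1+R_2)/2$, whence $\Phi\ge c$ in $(R_1,R_2)$. In summary,
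\begin{equation}\label{Ubounds}
c(R_2-|x|)\le U\le C\quad\mbox{in }\Omega,\qquad|\nabla U|\le C\eps\quad\mbox{in }D_1 .
\end{equation}

\emph{Step 2: the Pohozaev identity.} In this step integrals are over $D_1$ unless otherwise indicated. Write $v=h+z$, where $h\ge0$ is the harmonic extension of $v|_\Gamma$ to the ball $D_1$. Then
\[
-\Delta z=\eps f\quad\mbox{in }D_1,\qquad z=0\quad\mbox{on }\Gamma,\qquad f=(U+h+z)^q-U^q\ge0 .
\]
As $f$ is bounded, $z\ge0$ and $z\in W^{2,s}(D_1)$ for all $s<\infty$. The harmonic extension is bounded from $W^{1-1/p,p}(\Gamma)$ to $W^{1,p}(D_1)$, and $v=0$ on $\partial\Omega$. Hence
\begin{equation}\label{h}
\|h\|_{W^{1,p}(D_1)}^p\le CX,\qquad\int\big(|\nabla h|^2+|\nabla z|^2\big)=\int|\nabla v|^2\le\eps X .
\end{equation}
Let $b$ be the mean of $h$ in $D_1$ and $H=|h-b|+|\nabla h|$. By \eqref{h}, Poincar\'e's inequality and interpolation between $L^2$ and $L^p$,
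\begin{equation}\label{H}
\int(z^2+H^2)\le C\eps X,\qquad\int H^{q+1}\le C\eps^{\theta}X,\qquad\theta=\frac{p-1-q}{p-2}\in(0,1).
\end{equation}

Let $F(x,s)=\int_0^s\big((U+h+\tau)^q-U^q\big)d\tau$. Multiply the equation for $z$ by $x\cdot\nabla z+\frac{N-2}2z$ and drop the boundary term, which has a sign because $D_1$ is a ball. We obtain
\[
\frac{N-2}2\int fz\le N\int F(x,z)+R_1\int|(\nabla_xF)(x,z)| .
\]
Here $fz\ge z^{q+1}$. By \eqref{Ubounds}, $c\le U\le C$ in $D_1$ and, for each $\eta>0$,
\begin{align*}
F(x,z)&\le\frac{1+\eta}{q+1}z^{q+1}+C_\eta z(z+h+h^q),\\
|(\nabla_xF)(x,z)|&\le Cz(1+h^{q-1}+z^{q-1})|\nabla h|+C\eps z(v+v^q).
\end{align*}
Since $q+1>2^*$, we can fix $\eta$ with $\frac{(1+\eta)N}{q+1}<\frac{N-2}2$. For $\eps$ small, Young's inequality then gives
\begin{equation}\label{poho}
\int z^{q+1}\le C\int\big(z^2+z\Theta+z\Theta^q+|\nabla h|^{q+1}\big),\qquad\Theta=h+|\nabla h| .
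\end{equation}

We use \eqref{poho} twice. First, with \eqref{h} it yields
\[
\int z^{q+1}\le C+C\int\Theta^{q+1}\le C+CX^{(q+1)/p}.
\]
The integrals $\int h^{q+1}$ and $\int_{D_2}v^{q+1}$ obey the same bound, and hence so does $I$. By \eqref{XI} and $q+1<p$ we get $X\le C$, and then $b\le C$.

Second, we now have $\Theta+\Theta^q\le C(b+H+H^q)$, so \eqref{poho} yields
\[
\int z^{q+1}\le C\int\big(z^2+zb+H^2+H^{q+1}\big).
\]
Since $0\le h\le v$, we have $b^2\le CI$. From \eqref{H} and \eqref{XI} we conclude that
\begin{equation}\label{osc}
b\le C,\qquad\int_{D_1}|v-b|^{q+1}\le C\eps^{\min\{\theta,1/2\}}I .
\end{equation}

\emph{Step 3: comparison.} We use a truncated form of the test functions of D\'iaz and Sa\'a \cite{DS}. For $T\ge2$ let
\[
\alpha_1(\tau)=\tau-\tau^{1-p},\qquad\alpha_2(\tau)=\tau^p-1,\qquad1\le\tau\le T,
\]
both continued by their tangent lines for $\tau>T$. Put $\tau=u/U$, $s=\min\{\tau,T\}$ and $\varphi_i=U\alpha_i(\tau)$. Then $\varphi_i\in\w$, $0\le\varphi_1\le pv$, $0\le\varphi_2\le C_Tv$, and
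\begin{align*}
\nabla\varphi_1&=(1+(p-1)s^{-p})\nabla u-ps^{1-p}\nabla U,\\
\nabla\varphi_2&=ps^{p-1}\nabla u-(1+(p-1)s^p)\nabla U .
\end{align*}
In $D_2$, two applications of Young's inequality give
\[
|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi_1-|\nabla U|^{p-2}\nabla U\cdot\nabla\varphi_2\ge0 .
\]
In $D_1$, set $a=1+(p-1)s^{-p}\ge1$, $m_1=a-ps^{1-p}\ge0$ and $m_2=1+(p-1)s^p-ps^{p-1}\ge0$. Then
\[
\nabla u\cdot\nabla\varphi_1-\nabla U\cdot\nabla\varphi_2=a|\nabla v|^2+(a+m_1-ps^{p-1})\nabla U\cdot\nabla v+(m_1+m_2)|\nabla U|^2 .
\]
The middle coefficient vanishes at $s=1$. So this expression is bounded below by $-C_T(s-1)^2|\nabla U|^2$, and hence by $-C_T\eps^2v^2$, thanks to \eqref{Ubounds}. Testing \eqref{scaled} for $u$ with $\varphi_1$ and for $U$ with $\varphi_2$, and subtracting, we arrive at
\[
\int_\Omega(U^q\varphi_2-u^q\varphi_1)\le C_T\,\eps\int_{D_1}v^2\le C_T\,\eps I .
\]
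On $\{\tau\le T\}$ the integrand equals
\[
U^{q+1}(\tau^p-1)(1-\tau^{q+1-p})\ge c\,(U^{q-1}v^2+v^{q+1}),
\]
with $c$ independent of $T$. On $\{\tau>T\}$ we have $U\le v$, so the integrand is at least $-2^qp\,v^{q+1}$, and $U^{q-1}v^2\le v^{q+1}$. Therefore
\begin{equation}\label{Ifinal}
I\le C\int_{\{v>(T-1)U\}}v^{q+1}+C_T\,\eps I,
\end{equation}
with $C$ independent of $T$.

In $D_2$ we use \eqref{Ubounds}, the inequality $1/\gamma<p$, and Hardy's inequality along the radii:
\[
\int_{D_2\cap\{v>(T-1)U\}}v^{q+1}\le CT^{-1/\gamma}\int_{D_2}\frac{v^p}{(R_2-|x|)^p}\le CT^{-1/\gamma}X\le CT^{-1/\gamma}I .
\]
In $D_1$, if $T$ is larger than a fixed constant, then $(T-1)U\ge2b$. Thus $v\le2|v-b|$ on $\{v>(T-1)U\}$, and \eqref{osc} applies. Hence \eqref{Ifinal} becomes
\[
I\le\big(CT^{-1/\gamma}+C\eps^{\min\{\theta,1/2\}}+C_T\,\eps\big)I .
\]
Fixing $T$ large and then taking $\lambda$ small, we conclude that $I=0$, that is, $\tilde u=w_\lambda$.
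\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
We repeat the subcritical argument of Section \ref{S4} in the space $\w_r$ of radial functions in $\w$. Now $D_1$ is an annulus, so $\|v\|_{L^\infty(D_1)}\le C\|v\|_{W^{1,2}(D_1)}$ on $\w_r$. Since $q+1<p$, the embedding $\w_r\subset L^{q+1}(\Omega)$ is compact. A radial solution is bounded in $D_1$, and then also in $D_2$, where it solves a $p$-sublinear equation with constant boundary values.

The function $U=w_\mu$ is radial. The proof of Lemma \ref{interval} works in $\w_r$, with $B$ centered at the origin, because $\A^{-1}$ preserves radial symmetry. It gives a radial solution $u_0$ that minimizes $G_\lambda$ on $\{u\in\w_r:0\le u\le U\}$. Proposition \ref{barrier} has no restriction on $q$, so Lemma \ref{geometry} holds for $J\in C^1(\w_r)$ and radial $V$.

For $v\in\w_r$, the right-hand side of \eqref{Jprime} does not change if $\varphi\in W^{1,p}_0(\Omega)$ is replaced by its spherical mean, and this replacement does not increase $[\varphi]$. Hence critical points of $J$ in $\w_r$ give solutions of \eqref{P}, and Proposition \ref{apriori} applies to Palais-Smale sequences in $\w_r$. By the compact embedding these have convergent subsequences, as in Proposition \ref{PS}. We obtain a critical point $v\ne0$, and $u_0$, $u_0+v$ are two bounded positive solutions.
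\end{proof}

\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Since $|\xi|^{p(x)}\ge|\xi|^2-1$, the classical arguments of Stampacchia \cite{Sta} and Brezis and Kato \cite{BK} apply to the operator $\A$. We give the details for completeness.

\begin{lemma}\label{Linfty}
If $0\le u\in\w$ and $\A u=f$ with $f\in L^s(\Omega)$ for all $s<\infty$, then $u$ is bounded. If $q+1\le2^*$, every positive solution of \eqref{P} is bounded.
\end{lemma}

\begin{proof}
Fix $2<r<2^*$, and let $z=(u-k)_+$ and $\Omega_k=\{u>k\}$ for $k>0$. Testing with $z$,
\[
c\|z\|_{L^r}^2\le\int_\Omega|\nabla z|^2\le|\Omega_k|+\int_\Omega fz\le|\Omega_k|+C\|z\|_{L^r}|\Omega_k|^{1/2}.
\]
Hence $|\Omega_h|\le C(h-k)^{-r}|\Omega_k|^{r/2}$ for $h>k$. Since $r/2>1$, Stampacchia's lemma gives $|\Omega_k|=0$ for large $k$.

For the second assertion, it suffices to show that a solution $u$ belongs to every $L^s(\Omega)$, $s<\infty$. This is clear if $N\le2$. If $N\ge3$, then $V=\lambda u^{q-1}\in L^{N/2}(\Omega)$. Suppose $u\in L^{2(s+1)}(\Omega)$ with $s>0$, and let $m=\min\{u,L\}$. Testing with $um^{2s}\in\w$ we get
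\[
\int_\Omega|\nabla(um^s)|^2\le C_s\int_\Omega u^{2s}+C_s\int_\Omega V(um^s)^2 .
\]
For $k$ large, independent of $L$, the part of the last integral over $\{V>k\}$ is absorbed into the left-hand side by H\"older's and Sobolev's inequalities. The remaining part is at most $k\int_\Omega u^{2(s+1)}$. Letting $L\to\infty$ we obtain $u\in L^{2^*(s+1)}(\Omega)$. Iterating from $2(s+1)=2^*$ finishes the proof.
\end{proof}

\end{document}
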